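\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Wr}{Wr}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Discrete Dispersion Estimates]{A Short Proof of the Dispersion Estimates for One-Dimensional Discrete Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the dispersion estimates of Egorova, Kopylova, and Teschl for discrete
Schr\"odinger operators whose potential has a finite first moment, with or without resonances.
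The central fact is that the scattering matrix lies in the Wiener algebra. We obtain it by separating positive and
negative frequencies in a Wronskian identity, without transformation operators or the Marchenko equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the decay of solutions to the lattice Schr\"odinger equation
\begin{equation}\label{Schr}
\I\dot u(t)=Hu(t),\qquad (Hu)_n=-u_{n+1}+2u_n-u_{n-1}+q_nu_n,\quad n\in\Z,
\end{equation}
where $q$ is a real sequence. We write $\ell^p_\sigma$ for the space of sequences with
$(1+|n|)^\sigma u_n\in\ell^p(\Z)$, normed accordingly, and $P_c$ for the orthogonal projection onto the continuous subspace of $H$.

Egorova, Kopylova, and Teschl \cite[Theorem~5.3]{EKT} proved that every $q\in\ell^1_1$ satisfies
\begin{align}
\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}&=\cO(t^{-1/3}),\label{main1}\\
\|\E^{-\I tH}P_c\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}&=\cO(t^{-1/2}),\qquad\sigma>1/2,\label{main2}
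\end{align}
as $t\to\infty$. Our purpose is to give a simpler proof of this theorem.

The delicate case is that of a resonance, that is, of a nonzero bounded solution of $Hu=\omega u$ at a band edge
$\omega\in\{0,4\}$. Pelinovsky and Stefanov \cite{PS} had obtained \eqref{main1} for non-resonant potentials with faster decay.
Cuccagna and Tarulli \cite{CT} reached $q\in\ell^1_1$ in the absence of resonances, but needed $q\in\ell^1_2$ otherwise, as did
Goldberg and Schlag \cite{GS} on the real line. The second moment was removed in \cite{EKT} by showing that the
transmission and reflection coefficients always lie in the Wiener algebra $\cA$. For this one has to cancel the
zeros of a Wronskian at $z=\pm1$, although a function in $\cA$ which vanishes at $1$ need not be divisible by $z-1$ in $\cA$.
The required divisibility is imported from \cite[Lemma~4.1]{EMT}. It rests on the Marchenko equation, on bounds for its kernel and
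for the transformation operators, and on the iterative solution of a further equation derived from it. The extension to Jacobi operators
\cite{EHT} takes the same route, and so does the continuous version \cite{EKMT}, where the method is traced to Guseinov.
The recent extension of \eqref{main1} to matrix potentials \cite{BFGN} is restricted to generic potentials.

We make two simplifications. The first concerns the band edges. Let $f_n$ be the right Jost solution and put
$m=f_{N+1}/f_N$ with $N$ large. Constancy of the Wronskian says that
\[
\ol m-m=(z^{-1}-z)\,|f_N|^{-2},\qquad |z|=1.
\]
Now $m$ has only positive frequencies and $\ol m$ only negative ones. Hence $m$ itself is divisible by $z^{-1}-z$, up to a
linear polynomial (Lemma~\ref{lem:key}). This observation replaces all of the machinery just described. It treats both edges at once, and the only
zeros left to be cancelled are zeros of polynomials.

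The second concerns \eqref{main2}, which is proved in \cite{EKT} by a multiscale decomposition around the degenerate stationary
points, combined with estimates for derivatives of the Jost solutions. We need neither. By unitarity only sites $|n|\le ct$ matter,
and for these the Cauchy--Schwarz inequality suffices, provided one works in $\cA\cap H^{1/2}$ from the start.

The proof of \eqref{main1} and \eqref{main2} ends in Section~\ref{sec:main}. Apart from basic spectral theory and Gelfand theory, it
uses only the classical van der Corput lemma. The last two sections are supplements. There we recover the further estimates
\begin{align}
\|\E^{-\I tH}P_c\|_{\ell^1_1\to\ell^\infty_{-1}}&=\cO(t^{-4/3}),\label{non1}\\
\|\E^{-\I tH}P_c\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}&=\cO(t^{-3/2}),\qquad\sigma>3/2,\label{non2}
\end{align}
of \cite{EKT} for non-resonant $q\in\ell^1_2$, and the analogues of all four estimates for the Klein--Gordon equation with positive mass.
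The massless wave equation is not considered here.

The outer frame of the argument is taken from \cite{EKT}, which builds on \cite{GS}: the propagator is written in terms of Jost solutions,
the scattering relations give uniformity in the space variables, and the van der Corput lemma is applied to each Fourier mode.
The identities of Section~\ref{sec:jost} are classical \cite{T}. That a quotient of Jost solutions is better behaved at a threshold than the solutions
themselves was exploited by Aktosun and Klaus \cite{AK} in their proof of continuity of the scattering matrix; see also the Riccati
approach of \cite{HMP} and, on the lattice, the Wronskian approach of \cite{BFGS}. Splitting frequencies in a Banach algebra is the
Wiener--Hopf device familiar from Baxter's theorem \cite{B}, which has counterparts for half-line Jacobi matrices due to Geronimo \cite{Ge} and
Ryckman \cite{R}. The latter also works with $\cA\cap H^{1/2}$ and removes finitely many sites.

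\section{The free equation}\label{sec:free}

Throughout, $t\ge1$, and $C$ denotes constants which do not depend on $t$ or on the lattice indices.
For a function $g=\sum_{j\in\Z}\hat g_jz^j$ of $z=\E^{\I\theta}$ put
\[
\|g\|_\cA=\sum_j|\hat g_j|,\qquad [g]=\Big(\sum_j|j|\,|\hat g_j|^2\Big)^{1/2},\qquad \|g\|=\|g\|_\cA+[g],
\]
and let $\cK=\cA\cap H^{1/2}$ be the space of all $g$ with $\|g\|<\infty$. (For \eqref{main1} alone, the term $[g]$ can be dropped everywhere.)
From $|j+l|^{1/2}\le|j|^{1/2}+|l|^{1/2}$ and Young's inequality we get $[gh]\le[g]\,\|h\|_\cA+\|g\|_\cA\,[h]$. Thus $\cK$ is a Banach algebra,
and complex conjugation is an isometry of it.

Wiener's lemma holds in $\cK$: \emph{an element without zeros on the unit circle is invertible.} Indeed, a character $\lambda$ of $\cK$ satisfies
$|\lambda(z)|^j\le\|z^j\|=1+|j|^{1/2}$ for all $j\in\Z$, so $|\lambda(z)|=1$. Since Laurent polynomials are dense, $\lambda$ is evaluation at the point $\lambda(z)$.

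Let $\phi(\theta)=2-2\cos\theta$ and
\begin{equation}\label{It}
I_t(g)=\frac1{2\pi}\int_{-\pi}^{\pi}\E^{-\I t\phi(\theta)}g(\E^{\I\theta})\,d\theta,
\end{equation}
so that $I_t(z^{k-n})$ is the kernel of the free propagator. There is a constant $c>0$ and a partition of $[-\pi,\pi]$ into finitely many intervals, on each of which
\begin{equation}\label{arcs}
\text{either}\quad|\phi''|\ge3c\quad\text{or}\quad\min(|\phi'|,|\phi'''|)\ge3c.
\end{equation}
To see this, take $3c=\sqrt2$ and cut at the odd multiples of $\pi/4$.

\begin{lemma}\label{lem:osc}
For all $g\in\cK$ and $p\in\Z$,
\[
|I_t(z^pg)|\le Ct^{-1/3}\|g\|,\qquad\text{and}\qquad |I_t(z^pg)|\le Ct^{-1/2}\|g\|\quad\text{if }|p|\le ct.
\]
\end{lemma}

\begin{proof}
The van der Corput lemma \cite[p.~332]{St} states that $|\int_a^b\E^{\I t\Phi}d\theta|\le C_r(ct)^{-1/r}$ whenever $\Phi$ is real and smooth, $r\ge2$,
and $|\Phi^{(r)}|\ge c$ on $[a,b]$. We apply it to $\beta_j=I_t(z^j)$, whose phase is $\Phi=j\theta/t-\phi$.
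The intervals of the first kind in \eqref{arcs} contribute $\cO(t^{-1/2})$ and those of the second kind $\cO(t^{-1/3})$, uniformly in $j$.
If $|j|\le2ct$, then $|\Phi'|\ge c$ on the latter, and one integration by parts improves their contribution to $\cO(t^{-1})$.
Together with Parseval's identity this gives
\[
\sup_j|\beta_j|\le Ct^{-1/3},\qquad\sup_{|j|\le2ct}|\beta_j|\le Ct^{-1/2},\qquad\sum_j|\beta_j|^2=1.
\]
Since $I_t(z^pg)=\sum_j\hat g_j\beta_{j+p}$, the first claim follows. If $|p|\le ct$, the terms with $|j|\le ct$ add up to at most
$Ct^{-1/2}\|g\|_\cA$, and by Cauchy--Schwarz the others add up to at most $(ct)^{-1/2}[g]$.
\end{proof}

\section{Jost solutions and the propagator}\label{sec:jost}

From now on $q\in\ell^1_1$. With $\omega=2-z-z^{-1}$, $0<|z|\le1$, the equation $Hf=\omega f$ becomes
\begin{equation}\label{rec}
f_{n+1}+f_{n-1}=(z+z^{-1}+q_n)f_n.
\end{equation}
Let $\cK_+$ be the closed subalgebra of those $g\in\cK$ with $\hat g_j=0$ for $j<0$. Its elements are power series, continuous on the closed unit disk.

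\begin{lemma}\label{lem:jost}
Equation \eqref{rec} has solutions $f_n^\pm=z^{\pm n}h_n^\pm$, where $h_n^\pm\in\cK_+$ has real coefficients and $\|h_n^\pm-1\|\to0$ as $n\to\pm\infty$.
\end{lemma}

\begin{proof}
By the reflection $n\mapsto-n$ it is enough to treat the upper sign. The polynomial $D_p=z+z^3+\dots+z^{2p-1}$ has norm $\|D_p\|=2p$.
Choose $n_0\ge0$ with $2\sum_{j>n_0}j|q_j|<1$. By the contraction principle, the equation
\begin{equation}\label{volt}
h_n=1+\sum_{j>n}q_jD_{j-n}h_j,\qquad n\ge n_0,
\end{equation}
has a unique bounded $\cK_+$-valued solution. It has real coefficients, and $\|h_n-1\|\le C\sum_{j>n}j|q_j|\to0$. For $n>n_0$ we find
\[
h_{n-1}-h_n=\sum_{j\ge n}z^{2(j-n)+1}q_jh_j=zq_nh_n+z^2(h_n-h_{n+1}).
\]
The equality of the outer terms is \eqref{rec} for $z^nh_n$, and it defines $h_n\in\cK_+$ recursively for $n<n_0$.
\end{proof}

The Wronskian $\Wr(f,g)=f_ng_{n+1}-f_{n+1}g_n$ of two solutions does not depend on $n$. For $|z|=1$ the sequences $\ol{f^\pm}$ solve
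\eqref{rec} as well, and letting $n\to\pm\infty$ shows
\begin{equation}\label{flux}
\Wr(f^\pm,\ol{f^\pm})=\pm s,\qquad s:=z^{-1}-z=-2\I\sin\theta.
\end{equation}
Put $W=\Wr(f^+,f^-)$ and $V^\pm=\pm\Wr(f^\mp,\ol{f^\pm})$. For $z^2\ne1$, expansion in the basis $\ol{f^\pm},f^\pm$ gives
$sf^\mp=W\ol{f^\pm}+V^\pm f^\pm$. Taking the Wronskian of each side with its conjugate, we obtain
\begin{equation}\label{unit}
|W|^2=|s|^2+|V^\pm|^2,
\end{equation}
which by continuity holds on the whole circle. The transmission and reflection coefficients $T=s/W$ and $R^\pm=V^\pm/W$ are therefore defined for $z^2\ne1$, and
\begin{equation}\label{scat}
Tf^\mp=\ol{f^\pm}+R^\pm f^\pm,\qquad|T|^2+|R^\pm|^2=1.
\end{equation}

For nonreal $z$ with $|z|<1$, the solution $f^\pm$ is square summable near $\pm\infty$. Hence $(H-\omega)^{-1}$ has the symmetric kernel given by
$f_n^-f_k^+/W$ for $n\le k$. By \eqref{unit} this kernel extends continuously to $\omega\pm\I0$, $\omega\in(0,4)$, which corresponds to
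$z=\E^{\pm\I\theta}$, $0<\theta<\pi$. So the spectrum in $(0,4)$ is absolutely continuous. The rest of the spectrum is countable by Weyl's theorem,
and thus $P_c$ is the spectral projection of $(0,4)$. Since $d\omega=\I s\,d\theta$, Stone's formula shows that $\E^{-\I tH}P_c$ has the symmetric kernel
\begin{equation}\label{kernel}
[\E^{-\I tH}P_c]_{n,k}=I_t(Tf_n^-f_k^+),\qquad n\le k.
\end{equation}

\section{The scattering matrix at the band edges}\label{sec:scat}

Consider the set
\[
\cB=\{P+sg:\ P\text{ is a Laurent polynomial and }g\in\cK\}.
\]
It is a subring of $\cK$, and it is closed under conjugation because $\ol s=-s$.
Fix $N$ with $\|h^\pm_{\pm N}-1\|<1$. Then $h^\pm_{\pm N}$ is invertible in $\cK_+$ by the Neumann series, and so $\gamma^\pm:=f^\pm_{\pm N}$ is invertible in $\cK$.

\begin{lemma}\label{lem:key}
For every $n\in\Z$ we have $f_n^\pm/\gamma^\pm\in\cB$.
\end{lemma}

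\begin{proof}
Again we treat the upper sign. The function $m=f^+_{N+1}/f^+_N=zh^+_{N+1}/h^+_N$ lies in $\cK_+$, and $\rho=|f_N^+|^{-2}$ lies in $\cK$.
Evaluating \eqref{flux} at the site $N$ gives $\ol m-m=s\rho$. With $\rho_+=\sum_{j\ge1}\hat\rho_jz^j\in\cK$ we rewrite this as
\[
m+s\rho_+=\ol m-s(\rho-\rho_+).
\]
The left side contains no power $z^j$ with $j<0$, and the right side none with $j>1$. Hence both equal a polynomial $a+bz$, and
$m=a+bz-s\rho_+\in\cB$. This proves the claim for $n=N+1$. It is trivial for $n=N$, and \eqref{rec} propagates it to all $n$.
\end{proof}

\begin{theorem}\label{thm:scat}
For $q\in\ell^1_1$ the functions $T$ and $R^\pm$ belong to $\cK$, and in particular to the Wiener algebra.
\end{theorem}

\begin{proof}
Let $Z$ be the set of zeros of $W$ on the unit circle and put $d=\prod_{\zeta\in Z}(z-\zeta)$, with $d=1$ if $Z$ is empty.
By \eqref{unit}, $Z\subset\{1,-1\}$ and $V^\pm$ vanishes on $Z$. In particular $s/d$ is a Laurent polynomial, and it has no zeros in $Z$.

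If $P+sg\in\cB$ vanishes on $Z$, then so does $P$, and hence $P+sg$ is divisible by $d$ in $\cK$.
By Lemma~\ref{lem:key} this applies to $W/(\gamma^+\gamma^-)$ and $V^\pm/(\gamma^\mp\ol{\gamma^\pm})$. Thus $W/d$ and $V^\pm/d$ belong to $\cK$.
Now $W/d$ has no zeros outside $Z$, and it has none in $Z$ because $|W/d|\ge|s/d|$ by \eqref{unit} and continuity. By Wiener's lemma,
\[
T=\frac{s/d}{W/d}\in\cK,\qquad R^\pm=\frac{V^\pm/d}{W/d}\in\cK.\qedhere
\]
\end{proof}

\section{Dispersive decay in the general case}\label{sec:main}

\begin{theorem}\label{thm:main}
The estimates \eqref{main1} and \eqref{main2} hold for every real $q\in\ell^1_1$.
\end{theorem}

\begin{proof}
{\it Step i)} Write $U=\E^{-\I tH}P_c$. By \eqref{scat},
\begin{equation}\label{psi}
\psi_n^\pm:=Tf_n^\pm=
\begin{cases}
z^{\pm n}\,Th_n^\pm,&\pm n\ge0,\\[1mm]
z^{\pm n}\,\ol{h_n^\mp}+z^{\mp n}R^\mp h_n^\mp,&\pm n<0.
\end{cases}
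\end{equation}
The coefficients of $z^n$ and $z^{-n}$ displayed here are bounded in $\cK$, by Lemma~\ref{lem:jost} and Theorem~\ref{thm:scat}.
We write the amplitude in \eqref{kernel} as $\psi_n^-z^kh_k^+$ if $k\ge0$, and as $\psi_k^+z^{-n}h_n^-$ if $n\le k<0$.
In both cases it is a sum of at most two terms $z^pg$ with $|p|\le|n|+|k|$ and $\|g\|\le C$. Lemma~\ref{lem:osc} yields
\begin{equation}\label{point}
|U_{n,k}|\le Ct^{-1/3}\quad\text{for all }n,k,\qquad |U_{n,k}|\le Ct^{-1/2}\quad\text{if }|n|+|k|\le ct.
\end{equation}
The first bound is \eqref{main1}.

\smallskip\noindent
{\it Step ii)} Let $M$ be multiplication by $(1+|n|)^{-\sigma}$ and $\chi$ multiplication by the indicator function of $\{|n|\le ct/2\}$.
The norm in \eqref{main2} is the $\ell^2$ operator norm of
\begin{equation}\label{split}
MUM=M\chi U\chi M+M(1-\chi)UM+M\chi U(1-\chi)M.
\end{equation}
Since $U$ is a contraction on $\ell^2$, the last two terms have norm $\cO(t^{-\sigma})$. By \eqref{point}, the Hilbert--Schmidt norm of the first is at most
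$Ct^{-1/2}\sum_n(1+|n|)^{-2\sigma}$. For $\sigma>1/2$ this proves \eqref{main2}.
\end{proof}

\section{Dispersive decay without resonances}\label{sec:non}

The faster rates follow from the same two steps after one integration by parts. As in \cite{EKT,S}, we first symmetrize the amplitude.

\begin{theorem}\label{thm:non}
If $q\in\ell^1_2$ and neither band edge is a resonance, then \eqref{non1} and \eqref{non2} hold.
\end{theorem}

\begin{proof}
{\it Step i)} If $W$ vanished at $1$ or $-1$, then $f^+$ would there be a multiple of $f^-$, and hence bounded. So $W$ has no zeros on the circle.
Let a prime denote $d/d\theta$. In the Banach algebra $\cK^1$ with norm $\|g\|+\|g'\|$, the polynomial $D_p$ has norm at most $6p^2$.
After increasing $n_0$ we can therefore solve \eqref{volt} in $\cK^1\cap\cK_+$. Thus $h_n^\pm\in\cK^1$, with bounded norms for $\pm n\ge0$.
As $(1/W)'=-W'/W^2\in\cK$, also $T,R^\pm\in\cK^1$.

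Fix a sign and write $\psi_n=\psi_n^\pm$. By \eqref{psi},
\begin{equation}\label{dpsi}
\psi_n'=z^na_n+z^{-n}b_n,\qquad\|a_n\|+\|b_n\|\le C(1+|n|).
\end{equation}
The function $\eta_n=\psi_n/\sin\theta=-2\I f_n^\pm/W$ is continuously differentiable, and
\begin{equation}\label{eta}
\|\eta_n\|\le4\|\psi_n'\|_\cA\le C(1+|n|).
\end{equation}
To see the first inequality, let $\psi_n=\sum_j\alpha_jz^j$ and let $e_j\in\{0,1\}$ be the parity of $j$. Since $\psi_n$ vanishes at $1$ and $-1$, we have
$\psi_n=\sum_j\alpha_j(z^j-z^{e_j})$. Up to sign, $(z^j-z^{e_j})/s$ is a sum of at most $|j|$ distinct powers $z^l$ with $|l|\le|j|$, so its norm is at most $2|j|$.

\smallskip\noindent
{\it Step ii)} Let $F=\psi_n^-f_k^+$ be the amplitude in \eqref{kernel}. Substituting $\psi^-=\ol{f^+}+R^+f^+$ gives
\[
F+\ol F-\psi_n^-\ol{\psi_k^-}=(1-|R^+|^2)f_n^+\ol{f_k^+}=\psi_n^+\ol{\psi_k^+}.
\]
Moreover $I_t(\ol F)=I_t(F)$, because $\ol{F(z)}=F(\ol z)$ and $\phi$ is even. Hence
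$U_{n,k}=\frac12\sum_\pm I_t(\psi_n^\pm\ol{\psi_k^\pm})$. For either sign, integration by parts gives
\begin{equation}\label{parts}
2\I t\,I_t(\psi_n\ol{\psi_k})=I_t\Big(\Big(\frac{\psi_n\ol{\psi_k}}{\sin\theta}\Big)'\Big)
=I_t\big(\psi_n'\,\ol{\eta_k}+\eta_n\,\ol{\psi_k'}-\cos\theta\;\eta_n\ol{\eta_k}\big).
\end{equation}
By \eqref{dpsi} and \eqref{eta}, the last amplitude is a sum of five terms $z^pg$ with $|p|\le|n|+|k|$ and $\|g\|\le C(1+|n|)(1+|k|)$.
So both bounds in \eqref{point} hold with the additional factor $t^{-1}(1+|n|)(1+|k|)$. The first of them is \eqref{non1}.
The second, inserted into \eqref{split}, bounds the norm of $MUM$ by $Ct^{-3/2}\sum_n(1+|n|)^{2-2\sigma}+Ct^{-\sigma}$, which gives \eqref{non2}.
\end{proof}

\section{Klein--Gordon equation}\label{sec:KG}

Finally, consider $\ddot u=-(H+\mu^2)u$ with $\mu>0$. On the range of $P_c$ put $B=(H+\mu^2)^{1/2}$. The evolution of $(P_cu,P_c\dot u)$ is given by
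\begin{equation}\label{KG}
\begin{pmatrix}\cos tB&B^{-1}\sin tB\\-B\sin tB&\cos tB\end{pmatrix}P_c.
\end{equation}

\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:non} remain true if $\E^{-\I tH}P_c$ is replaced by any entry of \eqref{KG}.
\end{corollary}

\begin{proof}
The entries are linear combinations of the operators $B^\nu\E^{-\I tB}P_c$, $\nu\in\{-1,0,1\}$, and their adjoints, which have the complex conjugate kernels.
These operators are bounded on $\ell^2$ uniformly in $t$. Their kernels are $I_t(\phi^\nu Tf_n^-f_k^+)$ for $n\le k$, where now
$\phi=(\mu^2+2-2\cos\theta)^{1/2}$ in \eqref{It}.

Differentiating $\phi\phi'=\sin\theta$ twice, we see that $(\phi')^2=\cos\theta$ and $\phi\phi'''=-\sin\theta$ at every zero of $\phi''$.
At such a point $\sin\theta=0$ would force $\phi'=0$ and then $\cos\theta=0$, which is absurd. Hence $\phi'\phi'''\ne0$ there.
By compactness \eqref{arcs} holds for some $c>0$, and with it Lemma~\ref{lem:osc}.

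The factor $\phi^\nu$ is smooth and even, so it does not affect the proof of Theorem~\ref{thm:main} or the symmetrization.
In place of \eqref{parts} we have
\[
\I t\,I_t(\phi^\nu\psi_n\ol{\psi_k})
=I_t\Big(\phi^{\nu+1}\Big(\frac{\psi_n\ol{\psi_k}}{\sin\theta}\Big)'+(\phi^{\nu+1})'\sin\theta\;\eta_n\ol{\eta_k}\Big),
\]
and \eqref{dpsi} and \eqref{eta} apply as before.
\end{proof}

\end{document}
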